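# Distributed Matching on Noisy Strings: Optimal Locality-Preserving Hashing for Shifts

Claude

*Autonomous unpublished manuscript*

## Abstract

Two parties hold copies of a random string that may be offset by one position. Each reads at most $d$ symbols, and they must point to the same symbol without communicating. This task is known as *locality-preserving hashing for shifts*. For exact copies, the optimal error is known to be $1/d^2$ up to logarithmic factors. We determine the optimal error for noisy copies. If symbols have $b$ bits and are substituted at rate $\eta$, it is
$$\Theta\left(\frac1{d^2}+\sqrt{\frac\eta d}+\eta\Big(1+\frac{\log(1/\eta)}{b}\Big)\right)$$
uniformly in $d$, $\eta$ and $b$. The same expression holds up to polylogarithmic factors when the noise also includes insertions and deletions. The lower bound comes from a matching inequality that relates shift error to total influence. The upper bounds select from batches generated by coalescing walks, with a recursive correction after each jump to handle insertions and deletions.

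## 1 Introduction

Locality-preserving hashing for shifts (LPHS) lets two parties agree on a landmark in a long string while reading very little of it [5]. Each party applies the same selection rule to its own copy. If the copies are offset, the selected indices should differ by exactly that offset. The problem is closely tied to the distributed discrete logarithm problem in homomorphic secret sharing [6, 8], and it yields sublinear-time sketches for alignment [5].

Two schemes are available. *Min-hash* [7] reads $d$ consecutive symbols and selects the smallest. Over a large alphabet its error is $O(1/d+\eta)$ at noise rate $\eta$. The *iterated random walk* of Dinur, Keller and Klein [8] achieves the optimal error $O(1/d^2)$ on exact copies, but its analysis does not allow for noise. One corrupted symbol can redirect the walk, and so can a deletion in a region that the walk never reads. Union bounds give error $O(d^{-2}+\eta d)$ under substitutions and $O(d^{-2}+\eta d^2)$ under insertions and deletions. This leaves open how much of the advantage over min-hash survives noise.

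We answer this question. Over a large alphabet, the advantage disappears gradually as $\eta$ grows from $d^{-3}$ to $d^{-1}$, and in this range the optimal error is $\Theta(\sqrt{\eta/d})$. For example, at $\eta=d^{-3/2}$ the bounds above give only $O(1/d)$, even if the walk is run with a smaller budget. The optimal error at this rate is $\Theta(d^{-5/4})$.

The paper makes three contributions:

1. We prove a lower bound for every mixture of substitutions, insertions and deletions (Proposition 4.2).
2. We match it up to a universal constant for substitutions, for every symbol length (Proposition 5.3). At $\eta=0$, this also removes the logarithmic factors from the binary construction of [5].
3. We match it up to polylogarithmic factors for arbitrary mixtures (Proposition 5.5). Insertions and deletions therefore cost little more than substitutions, although they displace every later symbol.

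We use *distributed matching* for the task and *selector* for the rule that a party applies. Logarithms are in base two. The letters $c,C$ denote positive universal constants whose values may change between occurrences.

## 2 Related Work

*Hashing for Shifts.* Boyle, Gilboa and Ishai [6] introduced the distributed discrete logarithm problem. Dinur, Keller and Klein [8] obtained error $O(1/d^2)$ and a matching lower bound in the generic model. Boyle et al. [5] defined LPHS, obtained error $\tilde O(1/d^2)$ for binary strings, and studied higher dimensions and worst-case inputs. These bounds concern exact shifts, and we know of no earlier tight bound for noisy ones.

We take from [8] the idea of running walks with increasing step lengths and selecting the smallest label after each. The walks go back to Pollard [12], and Montenegro and Tetali [9] analyzed their collisions by counting intersections. Our additions are a nearly order-preserving selection step, a walk that reads $O(1)$ bits per step, and a walk that tolerates deletions.

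*Matching under Noise.* Min-hash underlies winnowing [14], minimizers [13] and correlated sampling [2]. In those settings, each party reads its whole window or knows its whole distribution. Andoni et al. [1] find noisy shifts in sublinear time with one algorithm that has access to both strings.

Our lower bound uses the hybrid argument of O'Donnell, Saks, Schramm and Servedio [11]. It also uses hypercontractivity, in the way that Bogdanov and Mossel [4] do for agreement on random bits. Coalescing paths were used by Benjamini, Schramm and Wilson [3] to construct functions whose input bits are rarely read.

## 3 Problem Setup

### 3.1 Noisy Strings

Let $\Sigma=\{0,1\}^b$ with $b\ge1$. Fix nonnegative rates $\eta_s,\eta_d,\eta_i$ with sum $\eta\le1/2$. Columns $0,1,2,\dots$ receive independent types:

| Type | Probability | Contents |
|---|---|---|
| Match | $1-\eta$ | One uniform symbol, given to both parties |
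| Substitution | $\eta_s$ | An independent uniform symbol for each party |
| Deletion | $\eta_d$ | A uniform symbol for party $A$ only |
| Insertion | $\eta_i$ | A uniform symbol for party $B$ only |

Let $T$ be an independent uniform element of $\{0,1\}$. Party $A$ holds the string $x$ of its symbols from column $0$ onward. Party $B$ holds the string $y$ of its symbols from column $T$ onward. Neither sees $T$ or the column types.

A symbol is *private* if its column is not a match. The symbols of $x$ are private independently with probability $\theta_A=(\eta_s+\eta_d)/(1-\eta_i)$. For $y$, the probability is $\theta_B=(\eta_s+\eta_i)/(1-\eta_d)$. Note that
$$\eta/2\le\max(\theta_A,\theta_B)\le\eta. \tag{1}$$

### 3.2 Distributed Matching with Few Queries

A *selector* $h$ adaptively reads symbols of a string and outputs an index. Its error $\delta(h)$ is the probability that $x_{h(x)}$ and $y_{h(y)}$ come from different columns. Let $\delta^*$ be the infimum of $\delta(h)$ over selectors that make at most $d\ge1$ queries on every input. Shared randomness is allowed. It does not change $\delta^*$, since we can fix the best seed.

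Write $h_a(x)=a+h(x_a,x_{a+1},\dots)$ for the position selected from start $a$.

**Definition 3.1.** For a uniformly random string $x$, define:

- the *shift error* $\alpha=\Pr(h_0(x)\ne h_1(x))$;
- the *influence* $I=\sum_j I_j$, where $I_j$ is the probability that resampling $x_j$ changes $h(x)$;
- the *deletion influence* $J=\sum_j J_j$, where $J_j$ is the probability that deleting $x_j$ changes which symbol is selected, with symbols identified by their original positions.

A selector has *range* $R$ if it reads and selects only positions in $[0,R)$.

**Remark 3.2.** When $\eta=0$, we have $\delta=\alpha/2$, and $\alpha$ is the usual LPHS error. Infinite strings are only a convenience, as our selectors have range polynomial in $d$.

## 4 Limits of Distributed Matching

**Shift Error and Influence.** A selector with small shift error agrees with many of its own translates. A translate with few queries can predict the selected position only if individual symbols are influential. The following inequality makes this precise.

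**Proposition 4.1.** Every deterministic selector with at most $d$ queries satisfies
$$\alpha\,(1+dI)\ge1\qquad\text{and}\qquad I\le d.$$

Proof: See Appendix A.1.

**Noise.** For small $\eta$, the noise contributes error of order $\eta I$. The total error is therefore at least of order $1/(dI)+\eta I$, which explains the term $\sqrt{\eta/d}$. Define
$$\Psi=\frac1{d^2}+\sqrt{\frac\eta d}+\eta\Big(1+\frac{\log(1/\eta)}b\Big),$$
where the last term is zero at $\eta=0$.

**Proposition 4.2.** For all $d$, $b$ and all noise rates, $\delta^*\ge c\Psi$.

Proof: See Appendix A.2.

## 5 Batch Selection along Coalescing Walks

We now construct selectors with shift error $O(1/(sd))$ and influence about $s$, for a tunable parameter $1\le s\le d$.

### 5.1 Background

**Walks and Labels.** For now, suppose that every position in $\mathbb Z$ carries as many independent random labels as we need. A *walk of scale $S$* is a random map $F:\mathbb Z\to\mathbb Z$ with translation-invariant law such that $S\le F(z)-z\le5S$.

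The walk has *merging length* $\ell\ge S$ if, for all $a<a'$, the orbits of $a$ and $a'$ have a first common point $\tau$ with $\mathbb E[\tau-a']\le\ell$. The *unit walk* $F(z)=z+1$ has scale and merging length $1$.

**Position Selection.** A *stage* consists of a walk, a window length $L$, and an independent uniform priority in $[0,1]$ at each position. From start $a$, it forms the batch
$$V(a)=\{a,F(a),F(F(a)),\dots\}\cap[a,a+L)$$
and selects the member of least priority. Fixing the window in space makes the stage nearly order-preserving, so it barely increases the expected distance between the parties.

**The Cascade.** Let $s$ be a power of four and $m\ge s$ a power of two. Suppose that for each power of four $t\le s$, we have a walk $F_t$ with merging length at most $At^2$, where $A\ge1$. Set
$$s_i=s4^{-i},\qquad m_i=m2^{-i},$$
and let $k\ge0$ be the least index with $s_k^2\le m$. The cascade runs the following stages with independent labels, each starting at the previous output:

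1. The unit walk with window $m$.
2. For $i=k,k-1,\dots,0$, the walk $F_{s_i}$ with window $s_im_i$.

The window lengths sum to less than $3sm$.

**Proposition 5.1.** The cascade has shift error at most $C_A/(sm)$, where $C_A\ge1$ depends only on $A$.

Proof: See Appendix B.

### 5.2 Matching under Substitutions

**Step Distribution.** A uniform step of size about $t$ requires $\log t$ bits, which would cost a logarithmic factor on binary strings. We instead randomize many digits of the step only rarely.

For $t=2^\nu\ge4$, count the successes before the first failure in independent trials with success probability $3/4$. Let $G$ be the minimum of this count and $\nu$. Draw $Z$ uniformly from $\{0,\dots,2^G-1\}$, and set
$$F_t(z)=z+t+Z,$$
independently for each $z$. One step reads at most $3G+2$ bits, and hence at most $11$ on average. We let $F_1$ be the unit walk.

**Proposition 5.2.** The walk $F_t$ has merging length at most $1600t^2$. When its labels are made of symbols from $\Sigma$, the resulting cascade has influence $I\le C(s+(\log m)/b)$.

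Proof: See Appendices C.1 and C.2.

Balancing the shift error against $\eta I$ gives the optimal bound.

**Proposition 5.3.** If $\eta_d=\eta_i=0$, then $c\Psi\le\delta^*\le C\Psi$.

Proof: See Appendix C.3.

### 5.3 Matching under Insertions and Deletions

**Corrected Jumps.** A deletion inside a jump displaces the landing point by one. We repair this by running a smaller selector $\pi$ at the landing point:
$$F(z)=\pi_{z+\xi_z},\qquad \xi_z\text{ uniform on }\{S,\dots,4S-1\}. \tag{2}$$
Here $\pi_a$ is the position that $\pi$ selects from start $a$. The selector $\pi$ must itself tolerate deletions, so we construct it recursively.

We first work with *ideal symbols*. Each consists of a sequence of independent uniform variables, called components, and is read in one query.

**Proposition 5.4.** There is a nondecreasing function $1\le\kappa(s)\le C\log^C(2s)$ with the following property. For every power of four $s$ and every power of two $m\ge s$, some selector on ideal symbols has range $8sm$, makes at most $m\kappa(s)$ queries, and satisfies
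$$\alpha\le\frac{C_*}{sm},\qquad J\le s\kappa(s).$$
Here $C_*$ is the constant of Proposition 5.1 for $A=1$.

Proof: See Appendices D.1–D.4.

**Proposition 5.5.** Let $\bar d=\min(d,\lceil1/\eta\rceil)$, with $\bar d=d$ if $\eta=0$. For all $b$ and all noise rates,
$$c\Psi\le\delta^*\le C\log^C(2\bar d)\,\Psi.$$

Proof: See Appendix D.5.

## 6 Conclusion

We determined the optimal error of hashing for shifts under substitutions up to a constant factor, and under general edits up to polylogarithmic factors. Both results follow from a tight tradeoff between shift error and influence. We have not optimized the constants. Two remaining questions are whether insertions and deletions require an extra logarithmic factor, and what the optimal error is when the initial offset grows with $d$.

## A Lower Bounds

### A.1 Proof of Proposition 4.1

Let $x,z$ be independent uniform two-sided strings. Let $\rho_i$ be the probability that $h_0$ reads position $i$. Then $\sum_i\rho_i\le d$ and $I_i\le\rho_i$, so $I\le d$.

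**Proof Step 1: One translate.** Fix $a\in\mathbb Z$. Let $i_1,\dots,i_q$ be the distinct positions that $h_a$ reads on $x$, in order. Following [11], let $u^{(n)}$ equal $z$ at $i_1,\dots,i_n$ and equal $x$ elsewhere.

The first $n-1$ answers determine whether there is an $n$-th query and, if so, its position. Given these answers, $u^{(n-1)}$ is uniform, and $u^{(n)}$ is obtained by resampling position $i_n$. Hence
$$\Pr\big(h_0(x)\ne h_0(u^{(q)})\big)\le\sum_i\rho_{i-a}I_i.$$
The string $u^{(q)}$ is uniform and independent of $h_a(x)$. Therefore
$$\Pr(h_0(x)=h_a(x))\le\Pr(h_0(z)=h_a(x))+\sum_i\rho_{i-a}I_i. \tag{3}$$

**Proof Step 2: All translates.** Sum (3) over $a\in\mathbb Z$. Since $h_a(x)$ has the law of $a+h_0(x)$, the first terms on the right sum to $1$. The second terms sum to at most $dI$.

By a union bound, the left side of (3) is at least $(1-|a|\alpha)_+$. Thus $\alpha>0$, and
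$$1+dI\ge\sum_{a\in\mathbb Z}(1-|a|\alpha)_+\ge\int_{\mathbb R}(1-|v|\alpha)_+\,dv=\frac1\alpha.$$
The second inequality holds because the integrand is convex between consecutive integers. ∎

### A.2 Proof of Proposition 4.2

Fix a deterministic selector $h$. Obtain $\tilde x$ from $x$ by resampling each symbol independently with probability $\theta$. Write $\beta(\theta)=\Pr(h(x)\ne h(\tilde x))$.

**Proof Step 1: Reduction to substitutions.** Let $\delta_0,\delta_1$ be the errors given $T=0,1$, so that $\delta_0+\delta_1=2\delta$. Take $T=0$ and resample the private symbols of $x$. This preserves the joint law of $x$, $y$ and the column types. If both versions of $x$ match $y$, they select the same index. Hence $\beta(\theta_A)\le2\delta_0$, and likewise $\beta(\theta_B)\le2\delta_0$.

Next, compare $B$'s strings starting at columns $0$ and $1$. With probability $1-\eta_d\ge1/2$, the second is a shift of the first. If both match $x$, they match each other. Thus, for $\theta=\max(\theta_A,\theta_B)$,
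$$\alpha\le4\delta,\qquad\beta(\theta)\le4\delta. \tag{4}$$

**Proof Step 2: Small noise.** We show that
$$\beta(\theta)\ge\theta I/e\qquad\text{for }\theta\le1/(2d). \tag{5}$$
Choose a replacement symbol for every position in advance, and let $x^{(i)}$ use only the replacement at $i$. Let $E_i$ be the event that $h(x)\ne h(x^{(i)})$ and that $i$ is the only resampled position read on either $x$ or $x^{(i)}$.

On $E_i$, we have $h(\tilde x)=h(x^{(i)})\ne h(x)$. These events are disjoint, since $i$ is then the unique resampled position read on $x$. Finally,
$$\Pr(E_i)\ge\theta(1-\theta)^{2d-2}I_i\ge\theta I_i/e.$$

**Proof Step 3: Arbitrary noise.** Let $f_j$ be the indicator of $\{h=j\}$, and let $\mu_j=\mathbb E f_j$. Then
$$\mu_j=\Pr(h_0\le j)-\Pr(h_1\le j)\le\alpha.$$
The selector depends on finitely many bits. For a set $U$ of bits, let $n(U)$ be the number of symbols that it meets. Fourier expansion gives
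$$1-\beta(\theta)=\sum_j\sum_U(1-\theta)^{n(U)}\hat f_j(U)^2.$$
Since $n(U)\ge1$ for nonempty $U$, it follows that
$$\beta(\theta)\ge\theta\Big(1-\sum_j\mu_j^2\Big)\ge\theta(1-\alpha). \tag{6}$$

The hypercontractive inequality [10, Chapter 9] states that an indicator $f$ of mean $\mu$ on the uniform Boolean cube satisfies
$$\sum_U\varrho^{|U|}\hat f(U)^2\le\mu^{2/(1+\varrho)}\qquad(0\le\varrho\le1).$$
Take $\varrho=1-\theta/b$. Since $1-\theta\le\varrho^b$ and $|U|\le b\,n(U)$, we obtain
$$1-\beta(\theta)\le\sum_j\mu_j^{2/(1+\varrho)}\le\alpha^{\theta/(2b)}. \tag{7}$$

**Proof Step 4: Combining the bounds.** As $\Psi$ is bounded, we may assume $\delta\le1/16$, so that $\alpha\le1/4$. We use (1) and (4) throughout.

- Proposition 4.1 gives $4\delta\ge1/(1+d^2)$.
- Inequality (6) gives $4\delta\ge3\eta/8$.
- If $\eta\le1/(2d)$, Proposition 4.1 gives $dI\ge3/(16\delta)$. Then (5) gives $\delta^2\ge c\eta/d$. If $\eta>1/(2d)$, then $\sqrt{\eta/d}\le\sqrt2\,\eta$, which the previous bound covers.
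- If $4\delta\ge\sqrt\eta$, then $\delta\ge c\eta\log(1/\eta)$. Otherwise, (7) gives $4\delta\ge1-\eta^{\eta/(8b)}\ge c\eta\log(1/\eta)/b$.

Together these give $\delta\ge c\Psi$. ∎

## B Proof of Proposition 5.1

We repeatedly use the following observation. If priorities are independent of two batches $V,V'$, the selections differ only when the least priority in $V\cup V'$ lies in $V\triangle V'$. A stage of scale $S$ has $|V|\ge L/(5S)$, so
$$\Pr(\text{selections differ})\le\frac{5S}{L}\,\mathbb E|V\triangle V'|. \tag{8}$$

**Proof Step 1: One stage.** Let the starts be $a$ and $a'=a+D$, with $D\ge1$. Let their outputs be $o,o'$, and set $D'=o'-o$. We claim that
$$\Pr(D'\ne0)\le\frac{15(D+\ell)}L,\qquad\mathbb E|D'|\le D+10\ell. \tag{9}$$

A point of $V(a)\triangle V(a')$ either precedes the first common point $\tau$, or lies on the common orbit in $[a+L,a'+L)$. There are at most
$$\frac{\tau-a}S+\frac{\tau-a'}S+\frac DS+1$$
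such points. The expectation is at most $3(D+\ell)/S$, so (8) gives the first bound.

For the second bound, translation invariance gives $\mathbb ED'=D$. If $\tau\le o'<o$, both outputs would belong to both batches, which is impossible. Hence $D'<0$ implies $o'<\tau$.

At most $(\tau-a')/S$ points of $V(a')$ precede $\tau$, so $\Pr(o'<\tau)\le5\ell/L$. Also $D'>-L$. Therefore
$$\mathbb E|D'|=\mathbb ED'+2\mathbb E(D')_-\le D+10\ell.$$

**Proof Step 2: All stages.** Number the stages in order of execution, with windows $L_j$ and merging lengths $\ell_j$. Let $D_j$ be the difference after stage $j$, starting from $D_0=1$. Define
$$\Gamma_j=\mathbb E|D_{j-1}|+10\ell_j\Pr(D_{j-1}\ne0).$$
Parties at the same position stay together, and each stage uses independent labels. Thus (9) gives $\mathbb E|D_j|\le\Gamma_j$ and $\Pr(D_j\ne0)\le15\Gamma_j/L_j$. Consequently,
$$\Gamma_1=11,\qquad\Gamma_{j+1}\le\Gamma_j\big(1+150\,\ell_{j+1}/L_j\big).$$
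Our choice of windows gives
$$\sum_j\frac{\ell_{j+1}}{L_j}\le\frac{As_k^2}m+\sum_{i<k}\frac{As_i^2}{s_{i+1}m_{i+1}}\le A+8A\frac sm\sum_{i\ge0}2^{-i}\le17A.$$
Hence every $\Gamma_j$ is bounded in terms of $A$ alone. The last window has length $sm$, which proves the proposition. ∎

## C Matching under Substitutions

### C.1 Merging Length

Let $t=2^\nu\ge4$ and $a<a'$. Condition on the orbit $O$ of $a$, whose consecutive gaps lie in $[t,2t)$. Until it hits $O$, the orbit of $a'$ has independent steps. It therefore suffices to study a walk $W_n$ with independent steps and the fixed set $O$.

**Proof Step 1: An upper bound on visits.** Let $G_n^*$ be the largest $G$ among the first $n\ge1$ steps. Condition on all the $G$'s, and on all the $Z$'s except that of the first step attaining $G_n^*$. Then $W_n$ is uniform on $2^{G_n^*}\le t$ consecutive integers. At most one of them lies in $O$, so
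$$\Pr(W_n\in O)\le\mathbb E\,2^{-G_n^*}.$$
For $g<\nu$, the expected number of $n\ge1$ with $G_n^*=g$ is at most $(4/3)^{g+1}$. From any start, we therefore have
$$\sum_{n=0}^{20t}\Pr(W_n\in O)\le1+\sum_{g\ge0}2^{-g}(4/3)^{g+1}+\frac{20t}t=25. \tag{10}$$

**Proof Step 2: A lower bound on visits.** Suppose $W_0\ge\min O$. A step has $G=\nu$ with probability $(3/4)^\nu\ge t^{-1/2}$. For $n\ge10t$, the number of such steps is binomial with mean at least $20$. It is thus at least three with probability at least $1/2$.

The sum of three independent uniform variables on $\{0,\dots,t-1\}$ is symmetric and unimodal. Its mass at $t/2-1$ is $\binom{t/2+1}2/t^3\ge1/(8t)$. So it has mass at least $1/(8t)$ at each of the $2t$ integers in $[t/2-1,\,5t/2-2]$.

Every block of $2t$ consecutive integers to the right of $\min O$ meets $O$. It follows that $\Pr(W_n\in O)\ge1/(16t)$ for $n\ge10t$. The sum in (10) is therefore at least $5/8$.

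**Proof Step 3: Hitting time.** By the strong Markov property and (10), the walk hits $O$ within $20t$ steps with probability at least $(5/8)/25=1/40$. Repeating this argument bounds the expected number of steps by $800t$. Each step is shorter than $2t$, so the merging length is at most $1600t^2$. ∎

### C.2 Influence

For each stage, give every position two infinite sequences of symbols. The first determines its step, using one bit per symbol. The second gives the base-$2^b$ digits of its priority.

A changed symbol can alter the final output only by altering the output of its own stage. We can therefore bound each stage separately, from a fixed start. Consider the stage with walk $F_t$ and window $tm_i$. Its batch has at most $m_i$ points.

**Step Symbols.** A step symbol at $z$ matters only if it is read. Condition on the step labels at positions up to $z$ and on the replacement symbol. The two orbits continue from points less than $t$ apart, using fresh labels.

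By Appendix C.1, their symmetric difference has expected size at most $Ct$. By (8), the selection changes with probability at most $Ct/m_i$. At most $11m_i$ step symbols are read on average, so their total influence is at most $Ct$.

**Priority Symbols.** Let $N$ be the least number of leading digits that distinguishes all priorities in the batch. A union bound gives
$$\mathbb EN\le\sum_{n\ge0}\min(1,m^22^{-bn})\le3+\frac{2\log m}b.$$
If resampling a digit at $z$ changes the selection, then $z$ is selected either before or after the change. These two events have the same probability. For the selected point, only its first $N$ digits can matter. The priority symbols thus have total influence at most $2\mathbb EN$. This also covers the initial unit stage.

Summing over stages gives
$$I\le C\Big(s+(k+2)\Big(1+\frac{\log m}b\Big)\Big).$$
If $k=0$, this is the bound in Proposition 5.2. If $k\ge1$, then $s>\sqrt m$ and $k\le\log m$, so the second term is $O(s)$. ∎

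### C.3 Proof of Proposition 5.3

The lower bound is Proposition 4.2. For the upper bound, we implement the cascade on the input string.

**Labels.** Interleave the finitely many label sequences of each position into one sequence. Read its $n$-th symbol for position $z$ at string index $z+n(3sm+1)$. Runs starting at $0$ and $1$ use labels only at positions $0,\dots,3sm$. These labels occupy disjoint string indices, so they have the required joint law.

**Queries.** The batches contain at most $3m$ points in total. The number of symbols read for each step has a geometric tail.

To find the least priority, scan the batch and compare each new point with the current minimum, digit by digit. Each comparison has geometric length with stopping probability $1-2^{-b}\ge1/2$, independently of earlier comparisons.

By a Chernoff bound, there is a universal $C_0\ge2$ such that a run uses more than $C_0m$ queries with probability at most $e^{-m}$. In that case we stop and output $0$.

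**Error.** For the untruncated cascade, applying the noise one symbol at a time gives $\beta(\eta)\le\eta I$. Passing to infinitely many symbols is valid because a run almost surely reads only finitely many. Propositions 5.1 and 5.2 now give
$$\delta\le\frac C{sm}+C\eta\Big(s+\frac{\log m}b\Big)+2e^{-m}. \tag{11}$$

**Parameters.** Replacing $d$ by $\bar d=\min(d,\lceil1/\eta\rceil)$ changes $\Psi$ by at most a constant factor. If $\bar d<C_0$, the claim is trivial. Otherwise, let $m$ be the largest power of two at most $\bar d/C_0$. Then $m\le1/\eta$.

Let $s$ be the largest power of four at most $\min(m,(\eta m)^{-1/2})$. This gives
$$\frac1{sm}+\eta s\le C\Big(\frac1{m^2}+\sqrt{\frac\eta m}\Big). \tag{12}$$
Substituting (12) into (11), and using $\log m\le\log(1/\eta)$, proves $\delta\le C\Psi$. ∎

## D Matching under Insertions and Deletions

### D.1 Preliminaries

**Several Deletions.** Let $h$ have finite range $R$, and let $E$ be a fixed set of positions with infinite complement. Then
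$$\Pr(\text{deleting }E\text{ changes the selected symbol})\le\sum_{j\in E}J_j. \tag{13}$$
Indeed, deleting positions at or beyond $R$ has no effect. Delete the others from right to left. Before each deletion, the string is uniform and the symbol to be deleted still has its original index.

**Composition.** If two selectors use independent components, running one from the output of the other has deletion influence at most the sum of theirs.

To see this, delete $j$ and suppose that the first selector still selects the same symbol, at position $z$. If $z>j$, the second selector sees the same suffix. If $z<j$, its selection changes with conditional probability $J_{j-z}$. Summing over $j$ proves the claim.

**Unit Stages.** A stage using the unit walk has $J\le2$. Each of the $L$ relevant deletions changes its selection with probability $2/(L+1)$.

### D.2 Merging of Corrected Jumps

Let $\pi$ have range $R$ and shift error at most $1/(2r)$, where $r\ge1$ is an integer. Let $S\ge\max(R+1,r)$. Define $F$ by (2), drawing the jumps from a component that $\pi$ does not use. This is a walk of scale $S$.

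To follow two orbits, always move the walker that is behind, and stop when they meet. Call a state with positions $z<z'$ *fresh* if all three conditions hold:

- $z'-z\le5S$;
- no jump label at or beyond $z$ has been examined;
- no label of $\pi$ at or beyond $z'+S$ has been examined.

A move that does not cause a meeting preserves freshness. We claim that, from a fresh state,
$$\mathbb E[\text{number of moves until meeting}]\le162\,S/r. \tag{14}$$

**Proof Step 1: Closing the gap.** Suppose that $D=z'-z>2S$. If $\xi_z\in[D-2S,D+S)$, the new gap is at most $2S$. This interval contains at least $S$ of the $3S$ possible jumps, so the event has probability at least $1/3$.

**Proof Step 2: Meeting.** Suppose that $1\le D\le2S$. With probability $1/3$, the landing point $u=z+\xi_z$ lies in $[z'+S,z'+2S)$. The other walker then moves next. With probability $r/(3S)$, its landing point $u'$ lies in $[u,u+r)$.

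The labels of $\pi$ from $z'+S$ onward are independent of the starting state and of both jumps. Hence $\pi_u=\pi_{u'}$ with conditional probability at least $1/2$.

A round of at most three moves thus ends in a meeting with probability at least $r/(54S)$. This proves (14).

For arbitrary starts $a<a'$, first advance the trailing walker until the gap is at most $5S$. The resulting state is fresh, and its leader is still at $a'$. Each later move advances the leader by at most $5S$. Therefore $F$ has merging length at most
$$810\,S^2/r. \tag{15}$$

### D.3 Deletion Influence of a Stage

Consider a stage with this walk and window $L\ge S$, starting at $0$. Its batch $V$ has at most $2L/S$ points. We show that
$$J(\text{stage})\le C\,\frac Sr\Big(\frac Sr+J(\pi)\Big). \tag{16}$$

Deleting position $0$ contributes at most $1$. For $j\ge1$, let $F'$ and $V'$ be the walk and batch after deleting $j$, written in the original coordinates. We have $F'(z)=F(z)$ whenever $z>j$. Say that the step from $z<j$ *breaks* if $F'(z)\ne F(z)$.

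**Proof Step 1: Counting breaks.** Condition on the labels examined by the original orbit until it reaches $z$. Its next step uses fresh labels. Condition also on the landing point $u=z+\xi_z$.

If $z<j<u$, the deletion shifts the landing point by one, and the step breaks with probability $\alpha(\pi)$. If $j\ge u$, it breaks with probability $J_{j-u}(\pi)$.

The sum of these probabilities over $j$ is at most $2S/r+J(\pi)$. Let $B_j$ be the event that the first break occurs at a point of $V$. Then
$$\sum_j\Pr(B_j)\le\frac{2L}S\Big(\frac{2S}r+J(\pi)\Big). \tag{17}$$

**Proof Step 2: Recovery.** If the first break occurs at $z$, then $j<z+5S$. Each orbit has at most four points in $(z,j]$.

Reveal both orbits up to their first points beyond $j$, say $v$ and $v'$. This determines $B_j$. Both points lie in $(j,j+5S]$. All examined jump labels lie at or before $j$, and all examined labels of $\pi$ lie below $\max(v,v')+R+1$.

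Thus the walkers have either met or are in a fresh state. From now on both follow $F$. By (14), conditional on $B_j$, the two orbits have symmetric difference of expected size at most
$$8+162S/r\le170S/r. \tag{18}$$

**Proof Step 3: The window boundary.** Outside $B_j$, the orbits agree on $[0,L]$. The only further difference between the batches arises when $j<L$ and the original orbit visits $L$, since the deletion brings that position into the window.

At most five orbit points can step to $L$. For each step, the displacement added by $\pi$ is independent of the uniform jump, by freshness and translation invariance. So any specified step length has conditional probability at most $1/(3S)$. The orbit therefore visits $L$ with probability at most $5/(3S)$.

Combining this with (17) and (18),
$$\sum_{j\ge1}\mathbb E|V\triangle V'|\le\frac{2L}S\left[170\,\frac Sr\Big(\frac{2S}r+J(\pi)\Big)+1\right].$$
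Priorities are attached to symbols and are independent of the batches. Inequality (8) now proves (16). ∎

### D.4 Proof of Proposition 5.4

We use induction on $s$ and construct the walks $F_t$, for $t\le s$, with merging length at most $t^2$. Proposition 5.1 then gives $\alpha\le C_*/(sm)$.

Given $t$, let $\sigma$ be the largest power of four with $10^6C_*\sigma^4\le t^2$. Fix a universal $t_0\ge4$ such that, for $t\ge t_0$, this $\sigma$ exists and satisfies $\sigma^2\ge2C_*$. For $t<t_0$, use the unit walk.

For $t\ge t_0$, we have $c\sqrt t\le\sigma\le\sqrt t$. Let $\pi$ be the inductively constructed selector with both parameters equal to $\sigma$. Apply Appendix D.2 with
$$R=8\sigma^2,\qquad r=\Big\lfloor\frac{\sigma^2}{2C_*}\Big\rfloor,\qquad S=16\sigma^3.$$
Since $r\ge\sigma^2/(4C_*)$, bound (15) gives merging length at most $10^6C_*\sigma^4\le t^2$.

**Range.** For the stage with $t=s_i$, we have $S\le t^2\le s_im_i=L$. It reads at most $5S\le5sm$ positions beyond its window. The whole cascade therefore has range $8sm$.

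**Queries and Influence.** This stage makes at most
$$\frac{2tm_i}{S}\big(1+\sigma\kappa(\sigma)\big)\le Cm_i\kappa(\sigma)$$
queries. Since $S/r\le C\sigma$, inequality (16) bounds its deletion influence by $Ct\kappa(\sigma)$. A stage with $t<t_0$ makes at most $t_0m_i$ queries and has deletion influence at most $2$.

Sum over the stages, using Appendix D.1 for the deletion influences. For a sufficiently large universal $K$, the induction closes with
$$\kappa(s)=K\quad(s<t_0),\qquad\kappa(s)=K\kappa(\sqrt s)\quad(s\ge t_0),$$
where $\kappa$ is defined on all real $s\ge1$. The recursion has depth $O(1+\log\log(4s))$, so $\kappa(s)\le C\log^C(2s)$. ∎

### D.5 Proof of Proposition 5.5

The lower bound is again Proposition 4.2.

**Proof Step 1: From deletions to the full channel.** Let $h$ be any selector of finite range. Deleting the private symbols of $x$ leaves the string of match columns. By (13), this changes the selected symbol with probability at most $\theta_AJ$. The same holds for $y$ with $\theta_B$.

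The two remaining strings are either equal or differ by a unit shift. By (1),
$$\delta(h)\le\alpha(h)+2\eta J(h). \tag{19}$$

**Proof Step 2: From ideal symbols to $\Sigma$.** Let $\pi$ be the selector of Proposition 5.4, with range $R=8sm$. We pass to $\Sigma$ by the standard device of hashing blocks. Let $H$ be a shared random function from $\Sigma^w$ to ideal symbols, and define
$$u_i=H(x_i,\dots,x_{i+w-1}),\qquad h(x)=\pi(u).$$
This selector makes at most $wm\kappa(s)$ queries and has range $R+w$.

Two blocks at different starts are equal with probability $2^{-bw}$, even if they overlap. Thus $u_0,\dots,u_{R+w}$ can be coupled to independent ideal symbols with failure probability at most
$$p=(R+w+1)^22^{-w}.$$
Averaging over $H$, we get $\alpha(h)\le\alpha(\pi)+p$.

Now delete $x_j$, and let $u'$ be the resulting hashed string. Put $j_0=\max(0,j-w+1)$. Deleting indices $j_0,\dots,j$ from $u$ gives the same string as deleting $j_0,\dots,j-1$ from $u'$. If neither deletion changes the selection of $\pi$, then $h$ selects the same original symbol in both cases.

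Apply (13) separately to $u$ and $u'$, and sum over $j<R+w$. This gives
$$J(h)\le2wJ(\pi)+2(R+w)p. \tag{20}$$

**Proof Step 3: Parameters.** We will have $s\le m\le\bar d$, so $R\le8\bar d^{\,2}$. Choose $w=\lceil C\log(2\bar d)\rceil\ge2$ large enough that $(R+w)p\le\bar d^{-2}$. Set $\Lambda=w\kappa(\bar d)$.

If $\bar d<\Lambda$, then $\Lambda^2/\bar d^{\,2}>1$ and the claimed bound is trivial. Otherwise, let $m$ be the largest power of two at most $\bar d/\Lambda$, and choose $s$ as in (12). The selector makes at most $\bar d$ queries.

Combining (12), (19) and (20) gives
$$\delta\le C\Big(\frac1{sm}+\Lambda\eta s+\frac1{\bar d^{\,2}}\Big)\le C\Lambda^3\Big(\frac1{\bar d^{\,2}}+\sqrt{\frac\eta{\bar d}}\Big)\le C\log^C(2\bar d)\,\Psi.$$
Fixing a seed $H$ whose error is at most this average completes the proof. ∎
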